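# A short proof of Karabegov's quantization theorem for super-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabegov proved that a nondegenerate closed formal (1,1)-form on a split complex supermanifold determines a unique star product with separation of variables, and he described its canonical supertrace density. We give a direct proof. The product is defined by a closed formula, and its properties are checked on polynomials in $z$ and $\partial X_{-1}/\partial z$, where $X_{-1}$ is the leading term of a potential. There they reduce to the Heisenberg relations. The same formula gives the supertrace. The proof does not assume the theorem for ordinary manifolds, and it also covers non-split supermanifolds.

## 1. Introduction

### Setting

Let $\mathcal M$ be a complex supermanifold of dimension $m|d$. An example is $\Pi E$, where $E$ is a holomorphic vector bundle of rank $d$ on a complex $m$-manifold. On a chart $U\times\mathbb C^{0|d}$ the functions are the elements of $C^\infty(U,\mathbb C)[\theta,\bar\theta]$.

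We write $z^i$ for all the holomorphic coordinates, even and odd, and $|i|$ for the parity of $z^i$. The left derivatives in $z^i$ and $\bar z^j$ are $\partial_i$ and $\bar\partial_j$. We put $x=(z,\bar z)$ and write $dx$ for the coordinate Berezin density.

The letters $a$ and $b$ always denote local holomorphic and antiholomorphic functions, respectively. Brackets are supercommutators, and repeated indices are summed. A *formal* object is a Laurent series in $\nu$ with finite principal part. Compact support is meant coefficientwise.

A *star product* is an even, associative, $\nu$-bilinear product
$$f*g=fg+\sum_{r\ge1}\nu^rC_r(f,g)$$
with unit $1$, such that $L_fg=f*g$ and $R_fg=(-1)^{|f||g|}g*f$ define formal differential operators $L_f,R_f$.

- It has *separation of variables* if $L_a=a$ and $R_b=b$.
- It is *natural* if $C_r$ has order at most $r$ in each argument.
- A product with separation of variables is *nondegenerate* if $C_1$ is given by an invertible tensor of type (1,1).

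Fix an even closed formal (1,1)-form
$$\Omega=\nu^{-1}\Omega_{-1}+\Omega_0+\nu\Omega_1+\cdots$$
with $\Omega_{-1}$ nondegenerate. A *potential* is a local even formal function $X=\nu^{-1}X_{-1}+X_0+\cdots$ with $\Omega=\sqrt{-1}\,\partial\bar\partial X$. By the $\partial\bar\partial$-Poincaré lemma, potentials exist on contractible Stein charts, such as polydiscs. (This is how we read "contractible chart" in [K16].) Two potentials differ locally by a sum $a+b$. Nondegeneracy means that the supermatrix
$$H=(\bar\partial_j\partial_iX_{-1})$$
is invertible.

A holomorphic coordinate change with Jacobian matrix $A$ replaces $H$ by $\bar AHA^{\rm st}$. Hence the *Liouville density* $\lambda=\operatorname{Ber}H\,dx$ is globally defined.

### The theorems

**Theorem A.** *There is a unique star product with separation of variables on $\mathcal M$ such that, on every chart and for every potential $X$ on it,*
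$$L_{\partial_iX}=\partial_iX+\partial_i,\qquad R_{\bar\partial_jX}=\bar\partial_jX+\bar\partial_j. \tag{1}$$
*It is natural and nondegenerate. For uniqueness it suffices to require the first formula for one potential on each chart of a cover.*

The *Berezin transform* is the formal differential operator $\mathcal I=1+O(\nu)$ with $\mathcal I(ba)=b*a$; its existence is checked in §4. A dot denotes $\nu\,d/d\nu$.

**Theorem B.** *There is a unique formal Berezin density $\mu$ on $\mathcal M$ such that, for all local potentials,*
$$\mu=\nu^{d-m}\bigl(\lambda+O(\nu)\bigr),\qquad \dot\mu=(\dot X-\mathcal I^{-1}\dot X)\,\mu. \tag{2}$$
*It has the following properties.*

(i) *If $f$ or $g$ has compact support, then $\int[f,g]_*\,\mu=0$ and*
$$\int f*g\;\mu=\int f\,(\mathcal I^{-1}g)\,\mu=\int(\mathcal I^{-1}f)\,g\,\mu. \tag{3}$$

(ii) *On a simply connected chart with a potential $X$, we have $\mu=\nu^{d-m}e^{X+X'}dx$. Here $X'=-\nu^{-1}X_{-1}+X'_0+\cdots$ is even and nondegenerate, and*
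$$\xi X'=-\mathcal I^{-1}(\xi X)\qquad\text{for }\xi=\partial_i,\ \bar\partial_j. \tag{4}$$
*The product $f*'g=\mathcal I^{-1}(\mathcal If*\mathcal Ig)$ is the product of Wick type determined by $X'$, that is,*
$$L'_b=b,\quad R'_a=a,\quad L'_{\bar\partial_jX'}=\bar\partial_jX'+\bar\partial_j,\quad R'_{\partial_iX'}=\partial_iX'+\partial_i. \tag{5}$$

(iii) *If $\mathcal M=\Pi E$ and the constant factor in $dx$ is fixed as in §5, then $f\mapsto\int f\mu$ is the canonical supertrace $\sigma$ of* [K16].

### Previous results

For $\mathcal M=\Pi E$, these statements, apart from the characterization (2), are the main results of Karabegov [K16, Theorems 1, 3, 4, Corollaries 3, 4, Proposition 8].

For $d=0$, Theorem A is due to Karabegov [K96]. He constructs $L_f$ by solving an overdetermined system of commutator equations at each order in $\nu$. This requires a twisted symbol calculus, an integrability check, and a separate proof that the product is bidifferential. Constructions by Fedosov's method are in [BW, N], and Gammelgaard [G] gave a formula in terms of graphs. For $d=0$, Theorem B is due to Karabegov [K98].

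The proof in [K16] takes [K96] and [K98] as input. It transfers the product from an algebra of $2^d\times2^d$ matrices over the quantized base. It must then prove that a certain matrix is invertible, that the result is independent of the trivialization, and that negative powers of $\nu$ cancel. Fedosov-type quantizations of symplectic supermanifolds are constructed in [Bo, A].

### What is new

The new ingredient is the definition (8)–(9) below and the proof it makes possible. Each of associativity, formulas (1), uniqueness and gluing takes a few lines. There is no order-by-order integrability problem, no connection, no graph expansion and no reduction to $d=0$. Thus the argument also shortens the proof in [K96]. It removes the splitting hypothesis and gives the intrinsic normalization (2) for every $\Omega$. Matrices appear only in §5, because $\sigma$ is defined through them.

Several ideas come from earlier work.

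- For $d=0$, identity (7) applied to the function $1$ is in [K12, §2], where existence of the product is assumed.
- For ordinary Kähler manifolds, a dense subalgebra of twisted holomorphic differential operators is obtained by Fedosov's method in [CLL].
- Normalizing and gluing local traces by differentiating in $\nu$ is due to [K98]; see also [GR]. The differential equation in (2) is verified for a particular family of supermanifolds in [K17, §4].
- The computation in Step 3 of §4 is that of [K16, Proposition 8].

No result of these papers is used in the proofs. Besides the Poincaré lemma, we use only basic supercalculus [Be, DM]: properties of the Berezinian, the inverse function theorem, and change of variables in the Berezin integral. We do not treat the auxiliary results of [K16] on degenerate products.

## 2. Polynomials suffice

Call $\nu$-independent functions $y^\beta$ on a chart, with the same parities as the $x^\beta$, *quasi-coordinates* if the supermatrix $J_\gamma{}^\beta=\partial y^\beta/\partial x^\gamma$ is invertible. No reality condition is imposed.

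There is then a basis of vector fields $\nabla_\beta$ with $\nabla_\beta y^\gamma=\delta_\beta^\gamma$. These fields supercommute, because their brackets annihilate every $y^\gamma$.

**Lemma 1.** *Let $y$ be quasi-coordinates.*

(a) *A formal differential operator that annihilates all polynomials in $y$ is zero.*

(b) *Let $B$ be a formal bidifferential operator. If $\int B(f,g)\,dx=0$ for all polynomials $f$ in $y$ and all compactly supported $g$, then the same holds for all $f$.*

*Proof.* (a) Treat each power of $\nu$ separately, and write the operator as $\sum c_I\nabla^I$. If it is nonzero, choose a multi-index $I$ of least degree with $c_I\ne0$. The operator sends $y^I$ to a nonzero constant multiple of $c_I$, a contradiction.

(b) Integration by parts turns the integral into $\int(Qf)g\,dx$, with $Q$ a formal differential operator. Apply (a) to $Q$. ∎

Signs that depend on the parity of an argument do not affect the use of this lemma, since $f\mapsto(-1)^{|f|}f$ is itself a differential operator on a chart.

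## 3. Proof of Theorem A

### The formula

Fix a chart and a potential $X$. Put
$$p_i=\partial_iX_{-1},\qquad P_i=\nu(\partial_i+\partial_iX).$$
The operators $\xi+\xi X$, for $\xi=\partial_i,\bar\partial_j$, supercommute with one another. In particular,
$$[P_i,P_j]=0,\qquad [P_i,z^j]=\nu\delta_i^j. \tag{6}$$
For a polynomial $f(z,p)$ with coefficients in $\mathbb C[\nu]$, let $\hat f=f(z,P)$, with every $z$ placed to the left of every $P$. By (6), the operators $\hat f$ form an algebra.

Since $H$ is invertible, $(z,p)$ are quasi-coordinates. Let $\overleftarrow D{}^i$ be the corresponding *right* derivative in $p_i$, so that
$$z^j\overleftarrow D{}^i=0,\qquad p_j\overleftarrow D{}^i=\delta^i_j.$$
The $\overleftarrow D{}^i$ form a basis of the right derivations in antiholomorphic directions.

Take formal parameters $t^i$ of parity $|i|$, and write $t\cdot p=t^ip_i$, and so on. We claim that, as power series in $t$,
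$$e^{t\cdot P}=e^{t\cdot p}\,e^{K}\,e^{\nu t\cdot\partial},\qquad K=(e^{\nu t\cdot\partial}-1)X-t\cdot p. \tag{7}$$
To see this, put $V=\nu t\cdot\partial$ and $W=(e^{sV}-1)X$. Then $dW/ds=VW+VX$. Hence $F=e^We^{sV}g$ satisfies $F(0)=g$ and $dF/ds=(V+VX)F=(t\cdot P)F$. Setting $s=1$ gives (7).

The term of order $\nu^0$ in $K$ cancels:
$$K=(t\cdot\partial)(\nu X_0+\nu^2X_1+\cdots)+\sum_{r\ge2}\frac{\nu^r}{r!}(t\cdot\partial)^rX .$$
So $K=O(\nu)$, and the coefficient of each power of $\nu$ is a polynomial in $t$ without constant term. Therefore $e^K=\sum_It^Ik_I$, where $k_0=1$, the other $k_I$ are $O(\nu)$, and only finitely many contribute to each power of $\nu$.

Define
$$Tf=\sum_I\bigl(f\overleftarrow D{}^I\bigr)\,k_I , \tag{8}$$
with the factors of $\overleftarrow D{}^I$ ordered as in $t^I$. This is an even formal differential operator of the form $1+O(\nu)$, so it is invertible. Define the product by
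$$\boxed{\;Tf*g=\sum_{r\ge0}\frac{\nu^r}{r!}\;T\bigl(f\overleftarrow D{}^{i_1}\cdots\overleftarrow D{}^{i_r}\bigr)\;\partial_{i_r}\cdots\partial_{i_1}g .\;} \tag{9}$$
It is even and bidifferential, and $f*g=fg+O(\nu)$.

If $f=a(z)e^{t\cdot p}$, then $f\overleftarrow D{}^I=ft^I$. The right side of (9) is then $fe^Ke^{\nu t\cdot\partial}g$, which equals $a\,e^{t\cdot P}g$ by (7). Comparing coefficients of the monomials in $t$ gives the key identity:
$$L_{Tf}=\hat f\quad\text{and}\quad Tf=\hat f\,1\qquad\text{for every polynomial } f(z,p). \tag{10}$$
The second equality is the case $g=1$.

### Verification

**Separation of variables.** We have $Ta=a$. If $f=a$ or $g=b$, only the term $r=0$ of (9) survives. Thus $a*g=ag$ and $f*b=fb$. In particular, $1$ is a unit.

**Associativity.** Let $f,g$ be polynomials, and write $\hat f\hat g=\hat h$ with $h$ a polynomial. Applying this to $1$ and using (10) gives $Tf*Tg=Th$. Hence
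$$L_{Tf*Tg}=L_{Tf}L_{Tg}.$$
Lemma 1(a), applied in $f$ and then in $g$, extends this to all $f,g$. Since $T$ is onto, $*$ is associative.

**Formulas (1).** Taking $f=p_i$ in (10) gives $Tp_i=\nu\partial_iX$ and $L_{\nu\partial_iX}=P_i$, which is the first formula. The operator $Q=\bar\partial_j+\bar\partial_jX$ supercommutes with all $z^i$ and $P_i$. So for polynomial $f$,
$$Q\,Tf=Q\hat f1=(-1)^{|j||f|}\hat f\,Q1=R_{\bar\partial_jX}\,Tf.$$
By Lemma 1(a), $Q=R_{\bar\partial_jX}$.

**Uniqueness.** Let $\bullet$ be a star product with separation of variables on the chart that satisfies the first formula in (1). Its left multiplication operators form an algebra containing $z^i$ and $P_i$, and hence every $\hat f$. So $\hat f$ is left $\bullet$-multiplication by $\hat f1=Tf$. Thus $Tf\bullet g=Tf*g$ for polynomial $f$, and Lemma 1(a) gives $\bullet=*$.

**Gluing.** For a holomorphic vector field $v=v^i\partial_i$ we have $vX=v^i*\partial_iX$, and so
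$$L_{vX}=vX+v.$$
This condition involves no coordinates. It remains true for any other potential, since $vX$ then changes by a holomorphic function. By uniqueness, the local products agree on overlaps.

**Nondegeneracy and naturality.** Formula (9) gives $C_1(f,g)=(f\overleftarrow D{}^i)\,\partial_ig$, which is nondegenerate. It also shows that $C_r$ has order at most $r$ in $g$.

The whole construction works with $z$ and $\bar z$ exchanged. The opposite product $(f,g)\mapsto R_fg$ satisfies the exchanged conditions, so by uniqueness it is given by the exchanged formula (9). Hence $C_r$ has order at most $r$ in $f$ as well. This proves Theorem A. ∎

## 4. The supertrace

By (8) and (9), the product differentiates its first argument only in antiholomorphic directions and its second only in holomorphic ones. So on a chart
$$b*a=\sum c_{I'I}\,\bar\partial^{I'}\partial^I(ba),$$
with coefficients independent of $a$ and $b$. This defines an even operator $\mathcal I=1+O(\nu)$. It is unique by Lemma 1(a) for $y=(z,\bar z)$, and therefore global. It fixes every $a$ and every $b$.

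We need one fact about quasi-coordinates. For real coordinates it would follow from change of variables.

**Lemma 2.** *For quasi-coordinates $y$ and compactly supported $f$, we have $\int(\nabla_\beta f)\operatorname{Ber}J\,dx=0$.*

*Proof.* Multiply $\nabla_\beta$ by an auxiliary odd constant if it is odd. This gives an even vector field $V=V^\gamma\partial/\partial x^\gamma$ that sends each quasi-coordinate to a constant. Differentiating these constants gives $VJ=-GJ$, where $G_\gamma{}^\delta=\partial V^\delta/\partial x^\gamma$. Hence $V\operatorname{Ber}J=-(\operatorname{str}G)\operatorname{Ber}J$, and
$$(Vf)\operatorname{Ber}J=\sum_\gamma(-1)^{|\gamma|}\frac{\partial}{\partial x^\gamma}\bigl(V^\gamma f\operatorname{Ber}J\bigr).$$
The right side integrates to zero. ∎

For $y=(z,p)$ the matrix $J$ is block triangular, and $\operatorname{Ber}J\,dx=\lambda$. Let $\nabla_i$ be the left derivative in $z^i$ at fixed $p$. Left and right derivatives of a homogeneous function differ by a sign, so
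$$\int(\nabla_if)\,\lambda=\int\bigl(f\overleftarrow D{}^i\bigr)\,\lambda=0. \tag{11}$$

We now prove Theorem B except for (iii). Steps 1–4 take place on a chart with a potential.

**Step 1: definition.** Define $\mu=\rho\,dx$ by
$$\int Tf\;\mu=\nu^{d-m}\int f\,\lambda \tag{12}$$
for compactly supported $f$. Explicitly, $\nu^{m-d}\rho$ is the transpose of $T^{-1}$ with respect to $dx$, applied to $\operatorname{Ber}H$. So $\rho$ is even and $\mu=\nu^{d-m}(\lambda+O(\nu))$.

**Step 2: the supertrace property.** For polynomial $f$, relations (6) give
$$[P_i,\hat f]=\nu\,\widehat{\nabla_if},\qquad[\hat f,z^i]=\nu\,\widehat{f\overleftarrow D{}^i}.$$
By (10) and Lemma 1(a), it follows that for all $f$,
$$[Tp_i,Tf]_*=\nu\,T(\nabla_if),\qquad[Tf,z^i]_*=\nu\,T\bigl(f\overleftarrow D{}^i\bigr).$$

Call $h$ *cyclic* if $\int[h,g]_*\,\mu=0$ for all compactly supported $g$. By (11) and (12), $z^i$ and $Tp_i$ are cyclic. A $*$-product of cyclic elements is cyclic, as one sees by moving the factors around one at a time. So $Tf$ is cyclic for every polynomial $f$, by (10). By Lemma 1(b), every function is cyclic.

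**Step 3: identity (3).** Let $f$ have compact support, and put $\varepsilon=(-1)^{|a|(|f|+|b|)}$. Then
$$\int f*\mathcal I(ba)\,\mu=\int f*b*a\;\mu=\varepsilon\int a*f*b\;\mu=\varepsilon\int afb\,\mu=\int f\,ba\,\mu.$$
Lemma 1(b) for $y=(z,\bar z)$ gives $\int f*\mathcal Ig\,\mu=\int fg\,\mu$ for all $g$. If instead $g$ has compact support, we may cut off $f$ at each order in $\nu$. This proves the first equality in (3). The second follows from it by Step 2.

**Step 4: dependence on $\nu$.** The operator $\mathcal E=\nu\,d/d\nu+\dot X$ satisfies $[\mathcal E,z^i]=0$ and $[\mathcal E,P_i]=P_i$. For a $\nu$-independent polynomial $f$ we therefore have $[\mathcal E,\hat f]=\widehat{Nf}$, where $Nf=(f\overleftarrow D{}^i)p_i$ is the Euler operator in $p$. Apply this to $1$ and put $g=Tf$:
$$\dot g+\dot Xg-g*\dot X=T(Nf). \tag{13}$$
By Lemma 1(a), this holds for every $\nu$-independent $f$.

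Now let $f$ also have compact support. For each fixed $i$,
$$(fp_i)\overleftarrow D{}^i=f+(-1)^{|i|}\bigl(f\overleftarrow D{}^i\bigr)p_i .$$
So (11) gives $\int Nf\,\lambda=(d-m)\int f\lambda$. Applying $\nu\,d/d\nu$ to (12), we get
$$\int\dot g\,\mu+\int g\,\dot\mu=(d-m)\,\nu^{d-m}\int f\lambda=\int T(Nf)\,\mu .$$
By (13) and (3), this says
$$\int g\,\dot\mu=\int g\,(\dot X-\mathcal I^{-1}\dot X)\,\mu .$$
Every compactly supported formal function is a series $\sum\nu^rTf_r$ with such functions $f_r$. Hence (2) holds on the chart.

**Step 5: gluing and uniqueness.** The function $\dot X-\mathcal I^{-1}\dot X$ does not depend on the potential, because $\mathcal I$ fixes $\dot a+\dot b$. So conditions (2) are intrinsic. The ratio of two solutions is $1+O(\nu)$ and is annihilated by $\nu\,d/d\nu$, so it equals $1$. The local densities therefore glue to the unique global solution of (2). A partition of unity now gives (i) on $\mathcal M$.

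**Step 6: the dual potential.** On a simply connected chart, the function $\nu^{m-d}\rho=\operatorname{Ber}H+O(\nu)$ has an even logarithm. Put
$$X'=-X+\log(\nu^{m-d}\rho).$$
Then $\mu=\nu^{d-m}e^{X+X'}dx$. Also $X'_{-1}=-X_{-1}$, so $X'$ is nondegenerate.

Let $\xi$ be $\partial_i$ or $\bar\partial_j$. By (1), the operator $\xi X+\xi$ is $L_{\xi X}$ or $R_{\xi X}$. In both cases, (i) and integration by parts give, for compactly supported $g$,
$$\int\mathcal I^{-1}(\xi X)\,g\,\mu=\int\bigl((\xi X)g+\xi g\bigr)\mu=-\int(\xi X')\,g\,\mu .$$
This proves (4).

Define the transpose with respect to $\mu$ by $\int(A^tf)h\,\mu=(-1)^{|A||f|}\int f(Ah)\,\mu$. Multiplication operators are their own transposes, and $\xi^t=-\xi-\xi(X+X')$. Hence
$$-(\xi X+\xi)^t=\xi X'+\xi. \tag{14}$$
For compactly supported $h$, part (i) gives
$$\int(f*'g)\,h\,\mu=\int\mathcal If*\mathcal Ig*h\;\mu=\int f\,(L_{\mathcal Ig}h)\,\mu=(-1)^{|f||g|}\int g\,(R_{\mathcal If}h)\,\mu .$$
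Thus $R'_g=(L_{\mathcal Ig})^t$ and $L'_f=(R_{\mathcal If})^t$. Since $\mathcal Ia=a$, $\mathcal Ib=b$ and $\mathcal I(\xi X')=-\xi X$, formulas (1) and (14) give (5). These formulas determine $*'$, by Theorem A with $z$ and $\bar z$ exchanged. This proves (ii). ∎

## 5. Agreement with the matrix normalization

It remains to prove Theorem B(iii). Let $\mathcal M=\Pi E$, and take a chart with a potential over which $E$ is trivialized. In this section $z^k$ are the even coordinates and $\theta^\alpha$ are the odd fibre coordinates. We normalize
$$dx=\prod_k\bigl(\sqrt{-1}\,dz^k\wedge d\bar z^k\bigr)\,d\theta\,d\bar\theta,\qquad\int\prod_\alpha(\bar\theta^\alpha\theta^\alpha)\,d\theta\,d\bar\theta=1 .$$

Write $X=\Phi+Y$ with $\Phi=X|_{\theta=\bar\theta=0}$, so that $Y$ is nilpotent. Let $\star,T_\star,\mathcal I_\star,\lambda_\star,\mu_\star$ be the objects that §§3–4 attach to $\Phi$ on the ordinary domain $U$. Then
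$$\lambda_\star=\frac{(\sqrt{-1}\,\partial\bar\partial\Phi_{-1})^m}{m!},$$
and the differential equation in (2) reads $\dot\Phi+\mathcal I_\star\dot\Phi'=m$. Together with (4), these are the conditions that specify the canonical trace density in [K16, §2]. So that density is our $\mu_\star$.

For a formal function $h$ on $U$ and $A\in\operatorname{End}\mathbb C[\theta]$, put
$$\Theta(h\otimes A)=e^{-Y}L^\star_hA\,(e^Y).$$
The canonical supertrace of [K16, §3] is defined by
$$\sigma\bigl(\Theta(h\otimes A)\bigr)=\operatorname{str}A\int_Uh\,\mu_\star .$$
We show that $\Theta$ is bijective, so that this definition makes sense, and that $\sigma(f)=\int f\mu$.

Put
$$q_k=\frac{\partial\Phi_{-1}}{\partial z^k},\qquad p_k=\frac{\partial X_{-1}}{\partial z^k},\qquad\pi_\alpha=\frac{\partial X_{-1}}{\partial\theta^\alpha}.$$
Define an algebra endomorphism $S$ of $C^\infty(U)[\theta,\bar\theta]$ by
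$$S\theta^\alpha=\theta^\alpha,\qquad S\bar\theta^\alpha=\pi_\alpha,\qquad Sh=\sum_I\frac{(p-q)^I}{I!}\,\partial_q^Ih\quad\text{for }h\in C^\infty(U).$$
Here $\partial_q$ refers to the quasi-coordinates $(z,q)$ on $U$. The sum is finite because $p-q$ is nilpotent, and it is multiplicative in $h$ by the Leibniz rule.

The map $S$ covers the identity of $U$, and it takes the quasi-coordinates $(z,\theta,q,\bar\theta)$ to the quasi-coordinates $(z,\theta,p,\pi)$. By the chain rule its Jacobian is invertible, so it is an automorphism. Also by the chain rule, it takes the density $\operatorname{Ber}J\,dx$ of the first system to that of the second. Change of variables gives
$$\int Sf\;\lambda=\int f\;\lambda_\star\,d\theta\,d\bar\theta. \tag{15}$$

Consider the monomials $w=w_1\cdots w_d$ with $w_\alpha\in\{1,\theta^\alpha,\bar\theta^\alpha,\theta^\alpha\bar\theta^\alpha\}$. Let $A_w$ be the operator obtained from $w$ by replacing each $\bar\theta^\alpha$ with $\nu\,\partial/\partial\theta^\alpha$. The $A_w$ form a basis of $\operatorname{End}\mathbb C[\theta]$ over the formal constants. Moreover,
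$$\operatorname{str}A_w=\nu^d\int w\,d\theta\,d\bar\theta, \tag{16}$$
since both sides equal $(-\nu)^d$ for the top monomial and vanish otherwise.

Conjugation by $e^Y$ turns $\nu(\partial_k+\partial_k\Phi)$ and $\nu\,\partial/\partial\theta^\alpha$ into the operators $P_i$. So (10), applied to both $\star$ and $*$, gives
$$\Theta(T_\star h\otimes A_w)=T\,S(hw)$$
for polynomials $h(z,q)$. By Lemma 1(a) on $U$, applied to each Grassmann component, this holds for all $h$. Since $T_\star$, $S$ and $T$ are bijective, so is $\Theta$.

Finally, for compactly supported $h$, equations (12), (15) and (16) give
$$\int\Theta(T_\star h\otimes A_w)\,\mu=\nu^{d-m}\int hw\,\lambda_\star\,d\theta\,d\bar\theta=\operatorname{str}A_w\int_UT_\star h\;\mu_\star .$$
Hence $\sigma(f)=\int f\mu$, and Theorem B is proved. ∎
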